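\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{4D Range Reporting in the Pointer Machine Model\\ by Fractional Cascading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An orthogonal range reporting structure stores $n$ points and lists the $k$ of
them that lie in a given axis-parallel box. Nekrich and Rahul proved that in four
dimensions a pointer machine can do this in $O(\log n\log\log n+k)$ time with
$O(n\log^4 n)$ space, and that $O(n\log n)$ space suffices for 5-sided boxes. We
give a short proof of their theorem and of its extension to $d\ge4$ dimensions.
It uses an ordinary binary range tree and a form of fractional cascading in which
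a search goes from a leaf towards the root, in constant time per node. The same
argument lowers the construction time by a factor of $\log^3 n$. With a larger
fan-out it gives the optimal query time $O(\log n+k)$ in 4d with
$O(n\log^{4+\eps}n)$ space, which answers a question left open by Nekrich and
Rahul.
\end{abstract}

\section{Introduction}

Orthogonal range reporting asks for a data structure on a set $P$ of $n$ points
that, given an axis-parallel box, lists the $k$ points of $P$ inside it. We work
in the pointer machine (PM) model~\cite{Tar79}, where memory is a graph of
constant-size records and a record can be reached only by following pointers.

Up to three dimensions, the optimal query time $O(\log n+k)$ is attainable with
nearly linear space~\cite{Afs08}. In 4d, a range tree~\cite{Ben79} on top of the
3d solution gives $O(\log^2n+k)$. Afshani, Arge and Larsen~\cite{AAL12} lowered
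this to $O(\log^{3/2}n+k)$, and Nekrich and Rahul~\cite{NR23} to
$O(\log n\log\log n+k)$; see Table~\ref{tab:results}. The proof in~\cite{NR23} is
the only proof of the last bound that we know of. It first reduces the problem
recursively to a restricted one. For that problem it builds $\Theta(\log\log n)$
range trees of different fan-outs, a shallow cutting for every run of siblings,
and a nested cutting with a point location structure inside every cell. Further
structures turn emptiness into reporting, and fast preprocessing needs a
specially designed algorithm for shallow cuttings.

We obtain the same time and space bounds without these components
(Theorems~\ref{thm:5sided} and~\ref{thm:general}). As in~\cite{AAL12}, the task is
to locate one point in $O(\log n)$ shallow cuttings that lie along a path of a
tree. Our observation is that the search may give up as soon as \emph{any} of
these cuttings misses the point, because the output is then large enough to pay
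for a slow query. Hence only the \emph{intersection} of the regions covered by
the cuttings matters. This intersection has linear complexity, and it can be
fractionally cascaded down the tree. The proof relies on two standard results,
both also used in~\cite{NR23}: 3d shallow cuttings and 3d dominance reporting.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
Reference & Query Type & Query Time & Space Usage & Construction\\ \hline
\cite{NR23} & 5-sided & $\log n\log\log n+k$ & $n\log n$ & $n\log^5 n$\\
This paper & 5-sided & $\log n\log\log n+k$ & $n\log n$ & $n\log^2 n$\\
This paper & 5-sided & $\log n+k$ & $n\log^{1+\eps}n$ & $n\log^{2+\eps} n$\\ \hline
\cite{Afs08} & General & $\log^2 n+k$ & $n\log^4 n$ & \\
\cite{AAL12} & General & $\log^{3/2} n+k$ & $n(\log n/\log\log n)^4$ & \\
\cite{NR23} & General & $\log n\log\log n+k$ & $n\log^4 n$ & $n\log^8 n$\\
This paper & General & $\log n\log\log n+k$ & $n\log^4 n$ & $n\log^5 n$\\
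This paper & General & $\log n+k$ & $n\log^{4+\eps}n$ & $n\log^{5+\eps} n$\\ \hline
\end{tabular}
\caption{Asymptotic bounds for 4d range reporting on a pointer machine.}
\label{tab:results}
\end{table}

Several ingredients come from earlier work. A range tree with shallow cuttings at
its nodes and a slow structure for large outputs is the framework
of~\cite{AAL12}; see also~\cite{CLP11}. Pointers from a cell to a cell of another
cutting that contains it appear in~\cite{Nek21,NR23}. Passing a fraction of each
catalog to its neighbours is the idea of Chazelle and Guibas~\cite{CG86}, and
moving from a coarse cell to one of $O(1)$ finer cells is as in Kirkpatrick's
hierarchy~\cite{Kir83}. Fractional cascading beyond one dimension has been
studied by Chan and Zheng~\cite{CZ22} for line arrangements, by Afshani and
Cheng~\cite{AC20} for axis-parallel subdivisions, and by Afshani, Nekrich and
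Staals~\cite{ANS25} for lower envelopes of planes. The last of these also treats
a shallow cutting as the envelope of a smaller set, as our Lemma~\ref{lem:thin}
does. On trees of logarithmic height, the linear-space structures
of~\cite{AC20,ANS25} spend $O(\sqrt{\log n})$ time per node, and this is optimal
for general axis-parallel subdivisions~\cite{AC20}. Our
Lemma~\ref{lem:cascade}, which to our knowledge is new, solves a weaker problem
in $O(1)$ time per node.

The main argument occupies Sections~\ref{sec:cascade} and~\ref{sec:5sided}.
Section~\ref{sec:general} passes to general boxes and higher dimensions, and
Section~\ref{sec:construct} bounds the construction time.
Section~\ref{sec:optimal}, which is not needed for the rest, removes the
$\log\log n$ factor. A routine sweep is postponed to Section~\ref{sec:sweep}.

\section{Preliminaries}
\label{sec:prelim}

A \emph{5-sided} query is a box $[a_1,b_1]\times\prod_{i=2}^4(-\infty,b_i]$; 4d
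dominance is the case $a_1=-\infty$. We replace each of the last three
coordinates by its rank, that is, by the number of distinct values of that
coordinate in $P$ that do not exceed it. For a query this takes three searches in
balanced trees. From now on these three coordinates lie in the grid
$G=\{0,\dots,n\}^3$.

A point $q\in G$ \emph{dominates} $p$ if $p\le q$ in every coordinate. The
\emph{cell} with \emph{apex} $a\in G$ is the set $\{q\in G: q\le a\}$. The
intersection of two cells is a cell. A cell contained in a union of cells is
contained in one of them, namely in any one that contains its apex. We write
$h(u)$ for the height of a tree node $u$; leaves have height $0$.

\paragraph{Known results.} We use the following two facts.

\begin{fact}[Shallow cuttings~\cite{Afs08,AT18}]\label{fact:cut}
There is a constant $c\ge1$ such that, for every $t\ge1$ and every set $A$ of
$m>t$ points, there is a family of at most $cm/t$ cells with two properties:
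\begin{enumerate}
\item each cell contains at most $ct$ points of $A$;
\item each $q\in G$ that dominates at most $t$ points of $A$ lies in some cell.
\end{enumerate}
The family can be computed deterministically in $O(m\log m)$ time.
\end{fact}

We call this family the \emph{$t$-level cutting} of $A$. If $m\le t$, the cutting
is the single cell $G$. The \emph{conflict list} of a cell consists of the points
of $A$ in it.

\begin{fact}[3d dominance reporting~\cite{Afs08,MT12}]\label{fact:dom}
A set of $m$ points can be stored in an $O(m)$-space PM structure that reports
the $k$ points dominated by a query point in $O(\log m+k)$ time. The structure
can be built deterministically in $O(m\log m)$ time.
\end{fact}

Equal coordinates, and even coinciding points, are harmless in both facts. Lower
the coordinates of the input points by distinct amounts in $(0,1)$, which does not
change the points dominated by any grid point, and intersect the resulting cells
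with $G$.

\paragraph{Free regions.} The \emph{free region} of a set $A\subseteq G$ is
\[ F(A)=\{q\in G:\ q\text{ dominates no point of }A\}. \]
Note that $F(A\cup B)=F(A)\cap F(B)$. The following well-known lemma converts
between free regions and unions of cells. Its proof is in
Section~\ref{sec:sweep}.

\begin{lemma}\label{lem:corners}
(a) If $|A|=m$, then $F(A)$ is a union of at most $2m+1$ cells.
(b) A union of $m$ cells equals $F(B)$ for some set $B\subseteq G$ of at most
$2m+1$ points. Both conversions take $O(m\log m)$ time.
\end{lemma}

\section{Cascading structure}
\label{sec:cascade}

In this section we prove the following lemma.

\begin{lemma}[Cascading]\label{lem:cascade}
Let $T$ be a perfect binary tree of height $H$ in which each node $u$ has a
family $\cC_u$ of $O(2^{h(u)})$ cells, and let $M=\sum_u(1+|\cC_u|)$. There is a
PM structure of size $O(M)$ that, given a leaf and a point $q\in G$, does one of
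the following in $O(1+H)$ time:
\begin{itemize}
\item it returns, for every node $u$ on the path from the leaf to the root, a
cell of $\cC_u$ that contains $q$; or
\item it \emph{fails}, in which case there is a node $u$ on that path such that
no cell of $\cC_u$ contains $q$.
\end{itemize}
\end{lemma}

In classical fractional cascading, a node hands every fourth key of its catalog
to its children. The next lemma is the counterpart of this operation.

\begin{lemma}[Thinning]\label{lem:thin}
For every $A\subseteq G$ there is a set $A'\subseteq G$ with $|A'|\le|A|/4$ such
that $F(A)\subseteq F(A')$ and every point of $F(A')$ dominates $O(1)$ points of
$A$.
\end{lemma}
\begin{proof}
If $|A|\le12c$, take $A'=\emptyset$. Otherwise the $12c$-level cutting of $A$ has
at most $|A|/12$ cells. By Lemma~\ref{lem:corners}(b) their union is $F(A')$ for
a set $A'$ of at most $|A|/6+1\le|A|/4$ points. The two claims about $F(A')$
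follow from the two properties of the cutting.
\end{proof}

\paragraph{Structure.} By Lemma~\ref{lem:corners}(b), the union of the cells of
$\cC_u$ is $F(B_u)$ for a set $B_u$ of at most $2|\cC_u|+1$ points. Working from
the root down, define
\[ A_{\mathrm{root}}=B_{\mathrm{root}},\qquad
   A_u=B_u\cup (A_v)'\quad\text{if $v$ is the parent of $u$.} \]
Node $u$ stores a list $\cD_u$ of at most $2|A_u|+1$ cells whose union is
$F(A_u)$, given by Lemma~\ref{lem:corners}(a). Each cell $D\in\cD_u$ has two
kinds of pointers.
\begin{enumerate}
\item Since $D\subseteq F(B_u)$, some cell of $\cC_u$ contains $D$. We store a
pointer to it.
\item Suppose that $u$ has a parent $v$. The apex of $D$ lies in $F((A_v)')$, so
$|A_v\cap D|=O(1)$. A point of $D$ dominates only points of $D$, and therefore
\[ D\cap F(A_v)=D\cap F(A_v\cap D). \]
By Lemma~\ref{lem:corners}(a), the right side is a union of $O(1)$ cells. Each of
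them lies in $F(A_v)$, and hence in a single cell of $\cD_v$. We store pointers
to these $O(1)$ cells of $\cD_v$. Together they cover $D\cap F(A_v)$.
\end{enumerate}

\paragraph{Query algorithm.} Scan the list of the given leaf for a cell that
contains $q$. Then repeat the following step. At a cell $D\in\cD_u$ containing
$q$, output the cell of $\cC_u$ to which $D$ points. If $u$ is the root, stop;
otherwise follow a pointer of the second kind to a cell containing $q$. The
search fails if the scan or one of the steps finds no cell containing $q$.

\paragraph{Analysis.} Every cell that is output contains $q$. Now suppose that
$q\in F(B_u)$ for every $u$ on the path. Since
\[ F(A_u)=F(B_u)\cap F((A_v)')\supseteq F(B_u)\cap F(A_v), \]
induction from the root down gives $q\in F(A_u)$ for every $u$ on the path. So
the scan succeeds. Each later step succeeds as well, because $q\in D\cap F(A_v)$.
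Thus the search fails only when the lemma allows it to.

Each set $(A_v)'$ goes to two children, so
$\sum_u|A_u|\le\sum_u|B_u|+\frac12\sum_u|A_u|$. Hence $\sum_u|A_u|=O(M)$, and the
structure has size $O(M)$. If $u_0,u_1,\dots,u_H$ is a path from a leaf to the
root, then
\[ |A_{u_0}|\le\sum_{i=0}^H4^{-i}|B_{u_i}|=\sum_{i=0}^H4^{-i}\,O(2^i)=O(1). \]
So the scan takes $O(1)$ time, as does every step. This proves
Lemma~\ref{lem:cascade}. \qed

\section{4d 5-sided structure}
\label{sec:5sided}

\begin{theorem}\label{thm:5sided}
On a pointer machine, 5-sided reporting queries on $n$ points in 4d can be
answered in $O(\log n\log\log n+k)$ time with $O(n\log n)$ space.
\end{theorem}

\paragraph{Structure.} Let $H=\lceil\log_2(n+2)\rceil$ and $t=H^2$. Put the
points of $P$, sorted by first coordinate, in consecutive leaves of a perfect
binary tree $T$ of height $H$, leaving the first and the last leaf empty. Let
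$P(v)$ be the set of points below node $v$, viewed as points of $G$.

To \emph{equip} a set $S$ means to store
\begin{itemize}
\item the dominance structure of Fact~\ref{fact:dom} on $S$, and
\item the $t$-level cutting of $S$, with a dominance structure on the conflict
list of each cell.
\end{itemize}
This takes $O(1+|S|)$ space. We equip every set $P(v)$, and the empty set.

For a non-root node $w$ and a node $u$ of its subtree $T_w$, define $S(w,u)$ as
follows. If $u\ne w$, and $u$ and $w$ are both right children or both left
children, then $S(w,u)=P(\text{sibling of }u)$. Otherwise $S(w,u)=\emptyset$.
For every non-root $w$ we apply Lemma~\ref{lem:cascade} to a copy of $T_w$,
taking for $\cC_u$ the cutting of $S(w,u)$. It has $O(1+2^{h(u)}/t)$ cells, so
the lemma applies. The equipped sets are stored only once, and the copies point
to them.

\paragraph{Query algorithm.} Let $q\in G$ be the point given by $(b_2,b_3,b_4)$.
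Two searches in $T$ find leaves $\lambda$ and $\rho$, with $\lambda$ to the left
of $\rho$, such that the points with first coordinate in $[a_1,b_1]$ are exactly
those strictly between them. Let $w$ be the right child of their lowest common
ancestor. We explain how to report the points of $P(w)$ that lie to the left of
$\rho$ and are dominated by $q$. The left child and $\lambda$ are handled
symmetrically.

The points of $P(w)$ to the left of $\rho$ are partitioned by the sets $S(w,u)$,
where $u$ ranges over the path from $\rho$ to $w$. Walk down to $\rho$ in the
copy of $T_w$ and run the search of Lemma~\ref{lem:cascade} with $q$.
\begin{enumerate}
\item If it succeeds, we have a cell containing $q$ in the cutting of each
$S(w,u)$. Its conflict list includes all points of $S(w,u)$ dominated by $q$. For
each nonempty $S(w,u)$ we query the dominance structure of that list.
\item If it fails, we query the dominance structure of each whole set $S(w,u)$.
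\end{enumerate}

\paragraph{Analysis.} The searches take $O(H)$ time. In the first case we query
at most $H$ structures on $O(t)$ points each, in total time
$O(H\log t+k)=O(\log n\log\log n+k)$. In the second case $q$ lies in no cell of
the cutting of some $S(w,u)$, so it dominates more than $t$ points of that set.
All of these belong to the output. Hence $k>H^2$, and the time is
$O(H^2+k)=O(k)$.

The equipped sets take $O(nH)$ space. The cascading structure of a node $w$ of
height $g$ has size
\begin{equation}\label{eq:size}
\sum_{h=0}^{g}2^{g-h}\cdot O(1+2^h/t)=O\bigl(2^g(1+H/t)\bigr)=O(2^g).
\end{equation}
This sums to $O(n)$ on each level of $T$, and to $O(nH)$ overall.
Theorem~\ref{thm:5sided} follows. \qed

\section{General 4d orthogonal range reporting and higher dimensions}
\label{sec:general}

\begin{theorem}\label{thm:general}
For every constant $d\ge4$, orthogonal range reporting queries on $n$ points in
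$d$ dimensions can be answered on a pointer machine in
$O(\log^{d-3}n\log\log n+k)$ time with $O(n\log^dn)$ space.
\end{theorem}
\begin{proof}
We use two standard reductions. To allow a second bound on coordinate $j$, build
a balanced search tree on that coordinate, with the points in the leaves. Each
right child stores the existing structure for ranges $(-\infty,b_j]$ on its
points. Each left child stores the mirrored structure, for ranges $[a_j,\infty)$.
A query descends to the first node whose splitting value lies in $[a_j,b_j]$ and
queries its two children; if it reaches a leaf instead, it tests one point. The
space grows by a factor $O(\log n)$ and the query time by a constant factor.
Doing this for $j=2,3,4$, starting from Theorem~\ref{thm:5sided}, settles $d=4$.

For each further coordinate, build a range tree~\cite{Ben79} with the
lower-dimensional structure at every node. A query splits into $O(\log n)$
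queries on disjoint sets. So the space, and the part of the query time that does
not depend on $k$, grow by a factor $O(\log n)$ per dimension.
\end{proof}

Emptiness can be decided in $O(\log^{d-3}n\log\log n)$ time: run the reporting
query, and stop it if it exceeds its time bound for $k=0$.

\section{Construction algorithm}
\label{sec:construct}

\begin{theorem}\label{thm:construct}
The structures of Theorems~\ref{thm:5sided} and~\ref{thm:general} can be built
deterministically in $O(n\log^2n)$ and $O(n\log^{d+1}n)$ time, respectively.
\end{theorem}
\begin{proof}
It suffices to build each part of the 5-sided structure in $O(\log n)$ time per
unit of the space bounds proved above. The reductions of
Section~\ref{sec:general} then multiply the time by the same factors as the
space.

A set of $m$ points is equipped in $O(m\log m)$ time by Facts~\ref{fact:cut}
and~\ref{fact:dom}. Each conflict list is found by a dominance query at the apex
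of its cell.

In Lemma~\ref{lem:cascade}, Fact~\ref{fact:cut} and Lemma~\ref{lem:corners}
produce all of $B_u$, $A_u$ and $\cD_u$ in $O(M\log M)$ time. Each set
$A_v\cap D$ is found by a dominance query on $A_v$. To set the pointers, we solve
$O(1)$ instances per node of the following problem, of total size $O(M)$: given
some cells and some points in their union, find a containing cell for each point.
Sweep the apexes and the points by decreasing $z$, taking apexes first in case of
ties. Keep the maxima of the $xy$-projections of the apexes seen so far in a
balanced tree ordered by $x$. A point $p$ lies in the cell of the first maximum
with $x\ge p_x$. This takes $O(\log M)$ amortized time per cell and per point.
\end{proof}

\section{Optimal query time}
\label{sec:optimal}

The $\log\log n$ factor comes only from the final queries on conflict lists. The
usual device of a larger fan-out reduces their number.

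\begin{theorem}\label{thm:optimal}
Fix $0<\eps\le1$. On a pointer machine, 5-sided queries in 4d can be answered in
$O(\log n+k)$ time with $O(n\log^{1+\eps}n)$ space. For every constant $d\ge4$,
general queries can be answered in $O(\log^{d-3}n+k)$ time with
$O(n\log^{d+\eps}n)$ space. The construction time is $O(\log n)$ times the space
bound.
\end{theorem}
\begin{proof}
Let $r=\lceil\eps\log_2H\rceil$, so that $2^r\le2H^\eps\le2H$. We change only the
sets $S(w,u)$ of Section~\ref{sec:5sided}. If $r$ does not divide $h(u)$, let
$S(w,u)=\emptyset$. Otherwise let $u^+$ be the ancestor of $u$ at height
$\min\{h(u)+r,\,h(w)\}$. If $w$ is a right child, $S(w,u)$ consists of the points
of $P(u^+)$ to the left of the subtree of $u$. If $w$ is a left child, it
consists of those to the right. We equip each of these sets once.

The sets on the path from $\rho$ to $w$ still partition the points of $P(w)$ to
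the left of $\rho$, so the query algorithm remains correct. At most $1+H/r$ of
them are nonempty. The first case therefore takes
$O(H+(H/r)\log t+k)=O(\log n+k)$ time, and the second still takes $O(k)$.

The set $S(w,u)$ is determined by $u$, $u^+$ and a side. So the sets arising from
one node $u$ have total size at most $2\sum_{i=1}^r2^{h(u)+i}=O(2^{h(u)+r})$, and
all equipped sets take $O(2^rnH)=O(n\log^{1+\eps}n)$ space. The cutting of
$S(w,u)$ has $O(1+2^{h(u)+r}/t)=O(1+2^{h(u)}/H)$ cells. Thus
Lemma~\ref{lem:cascade} applies, and~\eqref{eq:size} holds with $H$ in place of
$t$. The arguments of Sections~\ref{sec:general} and~\ref{sec:construct} give the
remaining claims.
\end{proof}

\section{Proof of Lemma~\ref{lem:corners}}
\label{sec:sweep}

(a) We use the classical sweep for 3d maxima~\cite{KLP75}. Process the points of
$A$ by nondecreasing $z$. Among the points of $\{0,\dots,n\}^2$ that dominate the
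$xy$-projection of no processed point, call the maximal ones \emph{corners}. We
keep the corners in a balanced tree by increasing $x$, and hence by decreasing
$y$. Initially the only corner is $(n,n)$.

When $p$ is processed, the corners that dominate $(p_x,p_y)$ form a consecutive
run $(x_1,y_1),\dots,(x_s,y_s)$. If the run is empty, nothing changes. Otherwise
its corners are deleted, and the only possible new corners are $(p_x-1,y_1)$ and
$(x_s,p_y-1)$. For each deleted corner $(x,y)$ we output the cell with apex
$(x,y,p_z-1)$, provided that $p_z>0$. At the end, for each remaining corner
$(x,y)$, we output the cell with apex $(x,y,n)$. At most $2m+1$ corners are ever
created, so we output at most $2m+1$ cells, in $O(m\log m)$ time.

Consider an apex $(x,y,z)$ that we output. Every point of $A$ with third
coordinate at most $z$ had been processed at a moment when $(x,y)$ was a corner,
so the apex and its cell lie in $F(A)$. Conversely, let $q\in F(A)$, and consider
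the moment when exactly the points with $p_z\le q_z$ have been processed. Some
corner then dominates $(q_x,q_y)$. That corner is later output with third
coordinate at least $q_z$, so its cell contains $q$.

(b) Write $\bar q=(n,n,n)-q$, and let $a_1,\dots,a_m$ be the given apexes. A
point $q$ lies in none of the given cells if and only if
$\bar q\in F(\{\bar a_1,\dots,\bar a_m\})$. By (a), this free region is a union
of at most $2m+1$ cells; write their apexes as $\bar b_j$. So $q$ lies in none of
the given cells if and only if $q\ge b_j$ for some $j$. Take $B=\{b_j\}_j$. \qed

\section{Conclusion and future work}

In four dimensions, a pointer machine can attain query time $O(\log n+k)$ with
nearly linear space, as it can in two and three. The optimal space is not
settled. Chazelle's lower bound~\cite{Cha90} for polylogarithmic query time is
$\Omega(n(\log n/\log\log n)^3)$, while Theorem~\ref{thm:optimal} uses
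$O(n\log^{4+\eps}n)$. We also leave open whether 5-sided queries admit
$O(\log n+k)$ time together with $O(n\log n)$ space.

\end{document}
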